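\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newcommand{\BIS}{\#{\rm BIS}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\BIS-Hardness for 2-Spin Systems on Regular Bipartite Graphs\\ up to the Critical Window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai et al.\ proved that an antiferromagnetic 2-spin system with fixed parameters in the tree non-uniqueness region is \BIS-hard to approximate on bipartite graphs of bounded degree, unless it is the Ising model without a field. We determine how close to the uniqueness threshold this hardness persists. On $n$-vertex graphs it holds at distance $n^{-1/2+\xi}$ from the threshold, for every $\xi>0$. The exponent $1/2$ is optimal unless \BIS\ has an FPRAS, since we give an FPRAS at distance $O(\sqrt{\log n/n})$. On general graphs the same window separates tractability from NP-hardness. We also extend \BIS-hardness to regular bipartite graphs, and classify all fixed antiferromagnetic systems on these graphs.
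\end{abstract}

\section{Introduction}

A 2-spin system is given by a triple $p=(\beta,\gamma,\lambda)$. On a graph $G=(V,E)$ its partition function is
\[
Z_G(p)=\sum_{\sigma\in\{0,1\}^V}\lambda^{|\sigma|}\prod_{uv\in E}A(\sigma_u,\sigma_v),
\qquad A=\begin{pmatrix}\beta&1\\1&\gamma\end{pmatrix},
\]
where $|\sigma|$ counts the vertices with spin $1$. We consider antiferromagnetic systems, so $\beta>0$, $\gamma\ge0$, $\beta\gamma<1$ and $\lambda>0$ throughout. The hard-core model is the case $(\beta,\gamma)=(1,0)$, and the Ising model is the case $\beta=\gamma$.

The complexity of approximating $Z_G$ is governed by the tree recursion
\[
f_d(x)=\lambda\Big(\frac{1+\gamma x}{\beta+x}\Big)^{d-1}.
\]
Let $\hat x$ be its positive fixed point, and put
\[
\delta_d(p)=|f_d'(\hat x)|-1,\qquad \delta_{\le\Delta}(p)=\max_{2\le d\le\Delta}\delta_d(p).
\]
The infinite $d$-regular tree has several Gibbs measures exactly when $\delta_d>0$. We use $\delta_d$ to measure the distance from the threshold.

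For fixed $p$ with $\delta_{\le\Delta}<0$ there is an FPTAS on graphs of maximum degree $\Delta$ \cite{Wei06,SST14,LLY13}. For fixed $p$ with $\delta_\Delta>0$, approximation is NP-hard on $\Delta$-regular graphs \cite{Sly10,SS14,GSV16}. On bipartite graphs the relevant benchmark is \BIS, the problem of counting independent sets in a bipartite graph \cite{DGGJ04}. No FPRAS is known for it, although Liu and Yin \cite{LY26} recently found a subexponential algorithm. Cai, Galanis, Goldberg, Guo, Jerrum, \v{S}tefankovi\v{c} and Vigoda \cite{CGG16} proved that for fixed $p$ with $\delta_\Delta>0$ the problem is \BIS-equivalent on bipartite graphs of maximum degree $\Delta$, except when $\beta=\gamma$ and $\lambda=1$. For the hard-core model, Narang \cite{Nar26} extended this hardness to regular graphs.

The threshold itself is now known to be tractable. This was shown for the hard-core and Ising models by Chen, Chen, Yin and Zhang \cite{CCYZ25} (see also \cite{CJ25}), and for antiferromagnetic 2-spin systems by Chen, Ju, Miao, Yin and Zhang \cite{CJMYZ26}. The change in complexity therefore takes place at a distance from the threshold that tends to zero with the size of the graph. The hardness results above fix the parameters first, so they do not locate it.

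We show that this distance is $n^{-1/2+o(1)}$. Call a set $\cP$ of antiferromagnetic triples \emph{admissible} if it is compact and $\gamma$ is either always zero or always positive on it. We allow the parameters $p_n\in\cP$ to depend on the number $n$ of vertices. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Delta\ge3$ and $\xi>0$. Let $(p_n)$ be an efficiently computable sequence in an admissible set $\cP$ such that $\delta_\Delta(p_n)\ge n^{-1/2+\xi}$ for all large $n$. Consider the problem of approximating $Z_G(p_n)$ on $n$-vertex graphs $G$.
\begin{enumerate}
\item If no triple of $\cP$ has $\beta=\gamma$ and $\lambda=1$, it is \BIS-hard on bipartite graphs of maximum degree $\Delta$.
\item If no triple of $\cP$ has $\lambda\gamma^{\Delta/2}=\beta^{\Delta/2}$, it is \BIS-hard on $\Delta$-regular bipartite graphs.
\item It has no FPRAS on $\Delta$-regular graphs unless ${\rm NP}={\rm RP}$.
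\end{enumerate}
Part 1, and Part 3 for graphs of maximum degree $\Delta$, also hold with $\delta_{\le\Delta}$ in place of $\delta_\Delta$.
\end{theorem}

The hardness theorem of \cite{CGG16} is Part 1 for a constant sequence. Our second theorem matches the exponent $1/2$. Write $\delta_+=\max\{\delta,0\}$.

\begin{theorem}\label{thm:alg}
Fix $\Delta\ge3$ and an admissible set $\cP$. For $p\in\cP$ and an $n$-vertex graph $G$ of maximum degree $\Delta$, there is a randomized approximation scheme for $Z_G(p)$ with running time
\[
{\rm poly}(n,1/\eps)\cdot\exp\big(O(n\delta_+^2)\big),
\]
where $\delta=\delta_{\le\Delta}(p)$. If $G$ is $\Delta$-regular, one may take $\delta=\delta_\Delta(p)$. In particular, the scheme is an FPRAS when $\delta\le O(\sqrt{\log n/n})$.
\end{theorem}

For the hard-core model the threshold is $\lambda_c=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$, and $\delta_\Delta$ has positive derivative in $\lambda$. The two theorems then read as follows.

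\begin{corollary}
Let $\Delta\ge3$, let $a\ge0$ be rational, and consider the hard-core model on $n$-vertex graphs with $\lambda=(1+n^{-a})\lambda_c$.
\begin{enumerate}
\item If $a\ge1/2$, there is an FPRAS on all graphs of maximum degree $\Delta$.
\item If $a<1/2$, approximation is \BIS-hard on $\Delta$-regular bipartite graphs, and there is no FPRAS on $\Delta$-regular graphs unless ${\rm NP}={\rm RP}$.
\end{enumerate}
\end{corollary}

For fixed parameters we obtain a complete classification on regular bipartite graphs.

\begin{corollary}\label{cor:regular}
Fix $\Delta\ge3$ and an efficiently computable antiferromagnetic triple $p$. On $\Delta$-regular bipartite graphs, $Z_G(p)$ has an FPRAS if $\delta_\Delta(p)\le0$ or $\lambda\gamma^{\Delta/2}=\beta^{\Delta/2}$. In every other case it is \BIS-equivalent.
\end{corollary}

As in \cite{Sly10,CGG16}, the reduction uses the two phases of a random regular bipartite graph as an Ising spin. The difficulty near the threshold is that the phase changes the marginal of a vertex by only about $\sqrt\delta$. An edge between two gadgets then gives a coupling of order $\delta$, so almost $\sqrt n$ edges are needed for a coupling of constant strength. This is far beyond the number of nearly independent terminals that the known gadgets provide.

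We therefore use no terminals. We join gadgets by switching uniformly random edges. The average effect of a switch depends only on empirical statistics of the configuration. These statistics have one direction of large fluctuation, and the derivative of the effect in that direction is only $O(\sqrt\delta)$. The required concentration comes from an entropy inequality that is uniform down to the threshold. It is a quantitative form, for two spins, of the second moment identity of Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV15}. Ruozzi's bound \cite{Ruo12} takes the place of small subgraph conditioning. Hardness at distance $n^{-1/2+\xi}$ was obtained for dense Ising models in \cite{GSV26}.

The algorithm uses the localization method of Chen and Eldan \cite{CE22}, as applied at criticality in \cite{CCYZ25}, together with the idea of tilting edges from \cite{CJMYZ26}. To pass the threshold we add a cubic term to the contraction estimate of Li, Lu and Yin \cite{LLY13}. This bounds covariance matrices by $O(\sqrt n+n\delta_+)$. For the critical hard-core model, Chen and Jiang \cite{CJ25} proved a bound of order $\sqrt n$ by a different method.

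Two ranges are left open. One is the subpolynomial gap between the two theorems. The other consists of bipartite instances whose parameters converge to the symmetric cases excluded in Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} defines the problems. Section~\ref{sec:key} describes the gadgets and states their properties, from which Section~\ref{sec:red} derives Theorem~\ref{thm:main}. These properties are proved in Sections~\ref{sec:sym} and~\ref{sec:phases}. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}.

\section{Problems and Approximation-Preserving Reductions}\label{sec:prelim}

A \emph{randomized approximation scheme} takes an instance and $\eps\in(0,1)$, and with probability at least $3/4$ returns the answer within a factor $e^{\pm\eps}$. It is an FPRAS if its running time is polynomial in the instance size and $1/\eps$. An \emph{AP-reduction} \cite{DGGJ04} from one problem to another is an FPRAS for the first that may call an approximation oracle for the second, at inverse polynomial accuracy. A problem is \emph{\BIS-hard} if \BIS\ is AP-reducible to it, and \emph{\BIS-equivalent} if the converse also holds.

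A sequence $(p_n)$ is \emph{efficiently computable} if $p_n$ can be computed to within $\eps$ in time ${\rm poly}(n,1/\eps)$. For such a sequence and a class $\mathcal C$ of simple graphs, we study the following problem.

\medskip
\noindent{\bf Name.} {\sc 2-Spin}$((p_n),\mathcal C)$.\\
{\bf Instance.} A graph $G=(V,E)$ in $\mathcal C$.\\
{\bf Output.} $Z_G(p_{|V|})$.
\medskip

The letters $c,C$ denote positive constants that may change between occurrences. They depend only on $\cP$ and $\Delta$, as do the constants in $O(\cdot)$, $\lesssim$ and $\asymp$. In particular, none of them depends on the distance from the threshold. For probability distributions, $\|\cdot\|$ is the $\ell_1$ norm and $H$ is the entropy.

\section{Key Properties of the Gadgets}\label{sec:key}

In Sections~\ref{sec:key}, \ref{sec:red} and~\ref{sec:phases} we take $p\in\cP$ with $\delta=\delta_\Delta(p)>0$, and write $f=f_\Delta$. The values of $f\circ f$ lie between two positive constants. Fix a compact interval $\cX\subset(0,\infty)$ containing both constants in its interior.

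\begin{lemma}\label{lem:cycle}
The map $f\circ f$ has exactly three fixed points $x^-<\hat x<x^+$, and $f(x^\pm)=x^\mp$. Moreover $x^+-\hat x\asymp\hat x-x^-\asymp\sqrt\delta$, and for $x\in\cX$,
\[
\log\frac{f(f(x))}{x}=-q(x)(x-x^-)(x-\hat x)(x-x^+)\quad\text{with }q(x)\asymp1 .
\]
\end{lemma}

The \emph{phase gadget} $G$ is a bipartite graph with $N$ \emph{centres} on one side and $N$ \emph{ports} on the other. It is the union of $\Delta$ independent uniform perfect matchings, conditioned on being simple. The probability of simplicity is bounded below for large $N$, so $G$ can be sampled by rejection.

We sum out the spins of the centres. For a configuration $\sigma$ on the ports and a centre $v$, let $\sigma[v]\in\{0,1\}^\Delta$ list the spins of the neighbours of $v$ in the order of the matchings. Then $\sigma$ has weight
\[
w(\sigma)=\lambda^{|\sigma|}\prod_vF(\sigma[v]),\qquad F(s)=\beta^{\Delta-|s|}+\lambda\gamma^{|s|}>0,
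\]
with $0^0=1$. The \emph{type} of $\sigma$ is the law of $\sigma[v]$ for a uniform centre $v$. The \emph{joint type} of $\sigma$ and $\sigma'$ is the law of $(\sigma[v],\sigma'[v])$.

Typical types lie near the curve of distributions
\[
\pi_x(s)=\frac{F(s)x^{|s|}}{S(x)},\qquad S(x)=(\beta+x)^\Delta+\lambda(1+\gamma x)^\Delta .
\]
The marginal $\rho(x)=\pi_x(s_1=1)$ is an increasing diffeomorphism from $(0,\infty)$ to $(0,1)$. Put $Q(x,y)=\beta+x+y+\gamma xy$. With $y=f(x)$, direct summation gives
\begin{equation}\label{eq:S}
S(x)=(\beta+x)^{\Delta-1}Q(x,y),\qquad \rho(x)=\frac{x(1+\gamma y)}{Q(x,y)} .
\end{equation}

The \emph{phase} of $\sigma$ is $+$ if $|\sigma|>\rho(\hat x)N$, and $-$ otherwise. Let $Z^+$ and $Z^-$ be the total weights of the two phases. We measure the deviation of a type from phase $a\in\{+,-\}$ by
\[
R_a(\pi)=\min_{x\in\cX}\Big\{\|\pi-\pi_x\|+|x-x^a|^2+\sqrt\delta\,|x-x^a|\Big\}.
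\]
Displacement along the curve is discounted, because that is the direction of the large fluctuations.

\begin{lemma}\label{lem:gadget}
Suppose $\delta^2N\ge C\log N$ and $N\ge C$. With probability at least $0.99$, the gadget $G$ has the following properties for both phases $a$.
\begin{enumerate}
\item $Z^a\ge N^{-C}(Z^++Z^-)$.
\item Draw $\sigma,\sigma'$ independently from phase $a$ with probabilities proportional to $w$. Let $\pi,\pi'$ be their types and $\Pi$ their joint type. Then
\[
R=R_a(\pi)+R_a(\pi')+\|\Pi-\pi\otimes\pi'\|
\]
satisfies $\Pr(R\ge r)\le N^Ce^{-cNr^2}$ for all $r>0$.
\end{enumerate}
\end{lemma}

The second gadget plays the role of the unary symmetry breaking of \cite{CGG16}.

\begin{definition}
An {\bf edge gadget} is a bipartite graph of maximum degree at most $\Delta$ with two distinguished vertices, its ends, which lie on opposite sides and have degree at most $1$. It is {\bf regular} if the ends have degree $1$ and all other vertices have degree $\Delta$. Let $M(i,j)$ be the total weight of the configurations giving the ends spins $i$ and $j$, omitting the vertex weights of the ends. The gadget is {\bf asymmetric} if $M(0,1)\ne M(1,0)$.
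\end{definition}

\begin{lemma}\label{lem:sym}
Let $\Delta\ge3$ and let $p$ be antiferromagnetic. An asymmetric edge gadget exists unless $\beta=\gamma$ and $\lambda=1$. A regular asymmetric edge gadget exists unless $\lambda\gamma^{\Delta/2}=\beta^{\Delta/2}$.
\end{lemma}

Asymmetry is an open condition on $p$. Under the hypothesis of Part 1 or Part 2 of Theorem~\ref{thm:main}, compactness therefore gives a finite list of edge gadgets such that, for every $p\in\cP$, one of them has $|M(0,1)-M(1,0)|\asymp1$. We always use such a gadget. It also has $M(0,0)\asymp1$ and bounded entries.

\section{The Reduction}\label{sec:red}

\subsection{Simulating the Antiferromagnetic Ising Model}

Let $B$ be a loopless multigraph with $k$ vertices and $m$ edges. Give each vertex $u$ an integer $t_u\ge0$, and put $T=\sum_ut_u$. Take a copy $G_u$ of the phase gadget for each $u$, and make the following changes using independent random choices.
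\begin{itemize}
\item For each edge $uu'$ of $B$, choose uniform centres $v\in G_u$ and $v'\in G_{u'}$. Let $z,z'$ be their partners in the first matching. Replace the edges $vz,v'z'$ by $vv',zz'$.
\item For each $u$, repeat $t_u$ times: choose a uniform centre $v\in G_u$, with partner $z$ in the first matching, and replace the edge $zv$ by an edge gadget with ends $z$ and $v$.
\end{itemize}
The construction fails if some centre is chosen twice. Otherwise it produces a simple graph $G_B$ of maximum degree $\Delta$. This graph is $\Delta$-regular if the edge gadget is regular or $T=0$. It is bipartite if $B$ is: put the centres of $G_u$ on the side of $u$.

Define
\begin{align*}
\alpha&=\frac{Q(x^+,x^+)Q(x^-,x^-)}{Q(x^+,x^-)^2}=1-\frac{(1-\beta\gamma)(x^+-x^-)^2}{Q(x^+,x^-)^2},\\
\nu_\pm&=\frac{\sum_{i,j}M(i,j)(x^\pm)^i(x^\mp)^j}{Q(x^+,x^-)} .
\end{align*}
We have $\alpha,\nu_\pm\asymp1$, and $\nu_+-\nu_-=(M(1,0)-M(0,1))(x^+-x^-)/Q(x^+,x^-)$. By Lemma~\ref{lem:cycle},
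\begin{equation}\label{eq:strength}
\log(1/\alpha)\asymp\delta,\qquad |\log(\nu_+/\nu_-)|\asymp\sqrt\delta .
\end{equation}
For $a\in\{+,-\}^{V(B)}$, let ${\rm mono}(a)$ count the edges of $B$ whose endpoints agree, and put
\[
I(a)=\alpha^{{\rm mono}(a)}\prod_uZ^{a_u}\nu_{a_u}^{t_u}.
\]

\begin{lemma}\label{lem:sim}
Let $G$ have the properties in Lemma~\ref{lem:gadget}. Put $\tau=m+T/\sqrt\delta$ and $\eta=\sqrt{\log N/N}$. If $k\tau\eta\le c\eps^2$, then with probability at least $0.98$ the construction succeeds and
\[
Z_{G_B}(p)=e^{\pm\eps}\sum_aI(a).
\]
\end{lemma}

\begin{proof}
Let $F_j(s)=\lambda^j\prod_{i\ge2}A(j,s_i)$. A switch at centres whose neighbours have spins $s$ and $s'$ multiplies the weight of a port configuration by
\[
W(s,s')=A(s_1,s_1')\,\frac{\sum_{j,j'}A(j,j')F_j(s)F_{j'}(s')}{F(s)F(s')}.
\]
An edge gadget multiplies it by $W_0(s)=\sum_jM(s_1,j)F_j(s)/F(s)$. Both factors are nonnegative and bounded. Let $\widetilde Z(a)$ be the sum, over port configurations $(\sigma_u)$ with phases $a$, of $\prod_uw(\sigma_u)$ times all these factors. This is defined even if a centre is chosen twice. When the construction succeeds, $Z_{G_B}=\sum_a\widetilde Z(a)$. It fails with probability at most $(2m+T)^2/N\lesssim(\tau\eta)^2$.

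We first estimate the mean of one factor. Let $\psi(\pi,\tilde\pi)$ be the mean of $W$ under $\pi\otimes\tilde\pi$. With $y=f(x)$ and $y'=f(x')$, equation \eqref{eq:S} gives
\[
\psi(\pi_x,\pi_{x'})=\frac{Q(x,x')Q(y,y')}{Q(x,y)Q(x',y')}.
\]
At $(x,x')=(x^b,x^{b'})$ this is $\psi_{bb'}$, where $\psi_{bb'}=\alpha$ if $b=b'$ and $\psi_{bb'}=1$ otherwise. Each of $x,y,x',y'$ occurs once in the numerator and once in the denominator, and $Q$ is symmetric. Hence the gradient vanishes at $(\hat x,\hat x)$. On $\cX^2$ it is therefore $O(\sqrt\delta+|x-x^b|+|x'-x^{b'}|)$. Since $\psi$ is bilinear and bounded, all types $\pi,\tilde\pi$ satisfy
\begin{equation}\label{eq:link}
\psi(\pi,\tilde\pi)=\psi_{bb'}\big(1+O(R_b(\pi)+R_{b'}(\tilde\pi))\big).
\end{equation}
The mean of $W_0$ under $\pi_x$ is $\sum_{i,j}M(i,j)x^iy^j/Q(x,y)$, which is Lipschitz on $\cX$. So
\begin{equation}\label{eq:defect}
\E_\pi W_0=\nu_b\big(1+O(R_b(\pi)/\sqrt\delta)\big).
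\end{equation}

Fix $a$. Independently for each $u$, draw $\sigma_u,\sigma_u'$ from phase $a_u$, and let $R^{(u)}$ be the variable $R$ of Lemma~\ref{lem:gadget}. For given configurations, the average over the chosen centres is a product with one term for each switch and each edge gadget. In the first moment of $\widetilde Z(a)$ these terms are \eqref{eq:link} and \eqref{eq:defect}. In the second moment they are means of a product of two factors under the joint types. Replacing the joint type at $u$ by the product of its marginals changes such a mean by $O(R^{(u)})$, and then \eqref{eq:link} and \eqref{eq:defect} apply again.

All terms are nonnegative. Thus both $\E\widetilde Z(a)/I(a)$ and $\E[\widetilde Z(a)^2]/I(a)^2$ lie between
\[
1-C\tau\sum_u\E R^{(u)}\qquad\text{and}\qquad\prod_u\E e^{C\tau R^{(u)}} .
\]
By Lemma~\ref{lem:gadget}, $\Pr(R^{(u)}\ge r)\le e^{-cNr^2/2}$ for $r\ge C\eta$. Since $\tau\eta\le1$, this gives $\E e^{C\tau R^{(u)}}=1+O(\tau\eta)$. Both ratios are therefore $1+O(k\tau\eta)$, and $\widetilde Z(a)$ has standard deviation $O(\sqrt{k\tau\eta})\,I(a)$. The standard deviation of a sum is at most the sum of the standard deviations, so Chebyshev's inequality finishes the proof.
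\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Parts 1 and 2]
We adapt the balancing construction and the encoding of independent sets from \cite{CGG16}. Let $B_0$ be a bipartite graph with $k_0$ vertices, $m_0$ edges and $i(B_0)$ independent sets. Let $\eps$ be the accuracy and put $k=2k_0+2$. Choose an even $n$ that is a sufficiently large polynomial in $k$ and $1/\eps$. Put $p=p_n$ and $N=\lfloor n/(4k)\rfloor$, and sample $G$. We assume $\nu_+>\nu_-$; otherwise exchange the names of the phases.

The multigraph $B$ contains the vertices of $B_0$, a twin of each on the opposite side, and one \emph{anchor} on each side. Join every vertex to its twin by $t$ edges. For each edge $uv$ of $B_0$, add $t$ edges between $u$ and $v$, and $t$ edges from each of $u$ and $v$ to the anchor on the other side. Put $t_u=T_0$ at the anchors and $t_u=0$ elsewhere. With $C$ as in Lemma~\ref{lem:gadget}, choose $t$ and $T_0$ so that
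\[
\alpha^t\le\eps\,2^{-k_0}N^{-C},\qquad (\nu_-/\nu_+)^{T_0}\le\eps\,2^{-k_0}N^{-C}\alpha^{tm_0}.
\]
By \eqref{eq:strength} we can do this with $\delta t$ and $\sqrt\delta\,T_0$ bounded by a polynomial in $k$ and $\log(n/\eps)$. Hence
\[
k\tau\eta\le\frac{{\rm poly}(k,\log(n/\eps))}{\delta\sqrt n}\le n^{-\xi}\,{\rm poly}(k,\log(n/\eps)).
\]
Our choice of $n$ makes Lemmas~\ref{lem:gadget} and~\ref{lem:sim} applicable.

We now evaluate $\sum_aI(a)$. A vertex in phase $b$, together with its summed-out twin, contributes
\[
Z^b(Z^{-b}+\alpha^tZ^b)=Z^+Z^-\big(1+O(\eps2^{-k_0})\big).
\]
Suppose both anchors have phase $+$. An edge of $B_0$ then contributes $\alpha^{3t}$ if both endpoints have phase $+$, and $\alpha^t$ otherwise. By the choice of $t$, the assignments whose $+$ vertices are not independent give a relative error $O(\eps)$. By the choice of $T_0$, so do the assignments with an anchor in phase $-$. Thus
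\[
\sum_aI(a)=(1+O(\eps))\,(Z^+Z^-)^{k_0}\big(Z^+\nu_+^{T_0}\big)^2\,\alpha^{tm_0}\,i(B_0).
\]

Repeat the construction with the edges of $B_0$ deleted, keeping $G$, $t$ and $T_0$. The same formula holds with $2^{k_0}$ in place of $\alpha^{tm_0}i(B_0)$. The two graphs have the same number of vertices, which is $2kN+O(T_0)\le3n/4$. Add the same disjoint padding to both so that they have exactly $n$ vertices. Use isolated vertices in Part 1 and a $\Delta$-regular bipartite graph in Part 2.

Two oracle calls, amplified in the usual way, now estimate the ratio $\alpha^{tm_0}i(B_0)/2^{k_0}$ within $1+O(\eps)$. By Lemma~\ref{lem:cycle}, bisection computes $x^\pm$, and hence $\alpha^{tm_0}$, to inverse polynomial relative accuracy. This yields $i(B_0)$ within $1+O(\eps)$ with probability at least $3/4$.
\end{proof}

\begin{proof}[Proof of Part 3 and of the last assertion]
Let $B_0$ be a {\sc Max-Cut} instance on $k$ vertices, and let $m^*$ be the least possible number of uncut edges. Replace each edge by $t$ parallel edges, and use no edge gadgets. By Lemma~\ref{lem:gadget},
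\[
N^{-Ck}\alpha^{tm^*}\le\frac{\sum_aI(a)}{(Z^++Z^-)^k}\le\alpha^{tm^*}.
\]
Choose $t=O(k\log N/\delta)$ with $\alpha^t\le N^{-Ck}/100$. A factor-$2$ estimate of this ratio then determines $m^*$. With $n$ a large polynomial in $k$, two oracle calls give such an estimate as above. An FPRAS would therefore put NP in BPP, which implies ${\rm NP}={\rm RP}$.

Finally, suppose only that $\delta_{\le\Delta}(p_n)\ge n^{-1/2+\xi}$. Run the reductions with a degree $d\le\Delta$ for which $\delta_d(p_n)\ge n^{-1/2+\xi}/2$. Such a degree is at least $3$, because $\delta_2$ is always negative.
\end{proof}

\section{Symmetry Breaking on Regular Graphs}\label{sec:sym}

For $r>0$ put $p^{(r)}=(\beta r,\gamma/r,\lambda r^\Delta)$. Its interaction matrix has entries $r^{1-i-j}A(i,j)$.

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
We use the following result of \cite[Section 6]{CGG16}. If $\beta\gamma\ne1$, then unless $\beta=\gamma$ and $\lambda=1$, some bipartite graph of maximum degree at most $3$ has a degree-one vertex whose probability of spin $1$ differs from $\lambda/(1+\lambda)$. Take that vertex as one end and a new isolated vertex as the other. This proves the first statement.

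For the second, delete an edge from $K_{\Delta,\Delta}$. Join $\ell$ copies of the result in series through their vertices of degree $\Delta-1$, and attach an end at each extremity. Call this regular edge gadget a \emph{chain}. Its matrix is $A(M'A)^\ell$, where $M'$ is symmetric and both $M'$ and $M'A$ have positive entries. By the Perron--Frobenius theorem, after rescaling it converges as $\ell\to\infty$ to a positive symmetric matrix of rank one, say $(r^{i+j})_{i,j}$.

If $p^{(r)}$ were the Ising model without a field, we would have $r^2=\gamma/\beta$ and $\lambda r^\Delta=1$, contrary to the hypothesis. So there is an edge gadget $K$ that is asymmetric for $p^{(r)}$. Let $M^{(r)}$ be its matrix for these parameters.

Give each end of $K$ exactly $1-\deg$ free slots, and each other vertex $\Delta-\deg$ free slots. The numbers of slots on the two sides differ by a multiple of $\Delta$. Add isolated vertices to make them equal, pair the slots across the bipartition, and join each pair by a chain. The result is a regular edge gadget.

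Evaluate it at $p$ and let $\ell\to\infty$. After rescaling, each slot at a vertex of spin $i$ contributes $r^i$. The matrix of the gadget therefore tends to a positive multiple of $(r^{i+j}M^{(r)}(i,j))_{i,j}$. This limit is asymmetric, so some finite $\ell$ suffices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
If $\delta_\Delta\le0$, apply Theorem~\ref{thm:alg}. Suppose $\lambda\gamma^{\Delta/2}=\beta^{\Delta/2}$, and take $r=\sqrt{\gamma/\beta}$. On a $\Delta$-regular graph, $Z_G(p)=r^{-|E|}Z_G(p^{(r)})$, and $p^{(r)}$ is an Ising model without a field. Reversing the spins on one side makes it ferromagnetic, so the FPRAS of Jerrum and Sinclair \cite{JS93} applies. In the remaining cases Theorem~\ref{thm:main} gives hardness, and the reduction to \BIS\ is in \cite{CGG16}.
\end{proof}

\section{Concentration of the Phases near the Threshold}\label{sec:phases}

\subsection{The Tree Recursion}

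In logarithmic coordinates the recursion is $g(u)=\log f(e^u)$. We have $g'=-(\Delta-1)h$, where
\begin{equation}\label{eq:h}
h(u)=\frac{1-\beta\gamma}{1+\beta\gamma+\gamma e^u+\beta e^{-u}}\in(0,1).
\end{equation}
The function $\log h$ has negative second derivative.

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
The function $|g'|^{-1/2}$ has positive second derivative. Equivalently, $g$ has negative Schwarzian derivative. This property is preserved by composition, so $((g\circ g)')^{-1/2}$ also has positive second derivative. By Rolle's theorem, $L(u)=g(g(u))-u$ has at most three zeros, counted with multiplicity.

At $\hat u=\log\hat x$ we have $L=0$ and $L'=(1+\delta)^2-1>0$. Since $g\circ g$ is bounded, there are exactly three zeros $u^-<\hat u<u^+$. The decreasing map $g$ permutes them, so it exchanges $u^-$ and $u^+$.

The quotient $L(u)/((u-u^-)(u-\hat u)(u-u^+))$ is the third divided difference $L[u^-,\hat u,u^+,u]$. It extends continuously to the closure of the set of all tuples $(p,u^-,\hat u,u^+,u)$ with $p\in\cP$, $\delta>0$ and $e^u\in\cX$. This closure is compact. At each of its points $L$ vanishes at $u^-,\hat u,u^+$, counted with multiplicity. The divided difference cannot vanish there, as that would give a fourth zero. So it is bounded away from $0$ and $\infty$ in absolute value, and it is negative because $L'(\hat u)>0$. This gives the factorization.

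Differentiating at $\hat u$ gives $(u^+-\hat u)(\hat u-u^-)\asymp\delta$. The two factors are comparable, because $g$ maps $[\hat u,u^+]$ onto $[u^-,\hat u]$ and $|g'|\asymp1$ on $\log\cX$.
\end{proof}

\subsection{The First and Second Moment Exponents}

For a law $\pi$ on $\{0,1\}^\Delta$ with marginals $\rho_1,\dots,\rho_\Delta$, define
\[
\Psi(\pi)=\E_\pi\log F+H(\pi)+\frac1\Delta\sum_i\big(\rho_i\log\lambda-(\Delta-1)H(\rho_i)\big).
\]
The marginals of a type are all equal, but we shall also need unequal ones. For $\rho=\rho(x)$ put
\[
\varphi(\rho)=\Psi(\pi_x)=\rho\log\lambda+\log S(x)-\Delta\rho\log x-(\Delta-1)H(\rho).
\]
This extends continuously to $[0,1]$. Let $\varphi^*$ be its maximum.

\begin{lemma}\label{lem:first}
We have $\varphi(\rho(x^+))=\varphi(\rho(x^-))=\varphi^*$. Every law $\pi$ satisfies
\[
\varphi^*-\Psi(\pi)\gtrsim\min_{x\in\cX}\|\pi-\pi_x\|^2 .
\]
Every type $\pi$ of a configuration in phase $a$ satisfies $\varphi^*-\Psi(\pi)\gtrsim R_a(\pi)^2$.
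\end{lemma}

\begin{proof}
Using $xS'(x)/S(x)=\Delta\rho$ and \eqref{eq:S},
\[
\varphi'(\rho)=\log\lambda-\Delta\log x+(\Delta-1)\log\frac\rho{1-\rho}=\log\frac{f(f(x))}x .
\]
So the local maxima of $\varphi$ are at $x^+$ and $x^-$. At either of them, with $y=f(x)$,
\[
\varphi=\varphi-\rho\varphi'=\log S(x)+(\Delta-1)\log(1-\rho)
=(\Delta-1)\log\big((\beta+x)(\beta+y)\big)-(\Delta-2)\log Q(x,y).
\]
This is symmetric in $x$ and $y$, so the two maxima are equal. Integrating the factorization in Lemma~\ref{lem:cycle} shows that, for $x\in\cX$ on the same side of $\hat x$ as $x^a$,
\begin{equation}\label{eq:quartic}
\varphi^*-\varphi(\rho(x))\gtrsim|x-x^a|^4+\delta|x-x^a|^2 .
\end{equation}
By monotonicity, $\varphi\le\varphi^*-c$ outside $\rho(\cX)$.

Now let $\pi$ have marginals $\rho_i=\rho(x_i)$; marginals $0$ and $1$ follow by continuity. Let $\pi_{\mathbf x}(s)$ be proportional to $F(s)\prod_ix_i^{s_i}$. Its normalizer is
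\[
S(\mathbf x)=\prod_i(\beta+x_i)+\lambda\prod_i(1+\gamma x_i).
\]
Expanding the definitions gives
\[
\Psi(\pi)=\frac1\Delta\sum_i\varphi(\rho_i)-\KL(\pi\,\|\,\pi_{\mathbf x})-\Big[\frac1\Delta\sum_i\log S(x_i)-\log S(\mathbf x)\Big].
\]
The bracket is the gap in Jensen's inequality for $v\mapsto\log(1+\lambda e^{v})$ at the points $v_i=\Delta\log\frac{1+\gamma x_i}{\beta+x_i}$. It is nonnegative, and it is $\gtrsim\sum_i(x_i-x_1)^2$ if all $x_i$ lie in $\cX$.

If some $x_i$ lies outside $\cX$, then $\varphi^*-\Psi(\pi)\ge c$, and both claims hold because their right-hand sides are bounded. Otherwise Pinsker's inequality gives $\varphi^*-\Psi(\pi)\gtrsim\|\pi-\pi_{x_1}\|^2$. For a type all $x_i$ are equal, and \eqref{eq:quartic} supplies the other two terms of $R_a$.
\end{proof}

Let $\Pi$ be a joint type with marginal types $\pi,\pi'$, and let $(s,s')$ have law $\Pi$. The law of $(s_i,s_i')$ does not depend on $i$. Define
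\[
\Psi_2(\Pi)=\E\log\big(F(s)F(s')\lambda^{s_1+s_1'}\big)+H(s,s')-(\Delta-1)H(s_1,s_1').
\]
The next lemma shows that the second moment exponent has no additional flat direction at the threshold.

\begin{lemma}\label{lem:second}
If $\Pi$ is the joint type of two configurations in phase $a$, then
\[
2\varphi^*-\Psi_2(\Pi)\gtrsim R_a(\pi)^2+R_a(\pi')^2+\|\Pi-\pi\otimes\pi'\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\pi^t$ be the law of $s$ given $s'=t$. The chain rule for entropy gives
\[
2\varphi^*-\Psi_2(\Pi)=\big[\varphi^*-\Psi(\pi')\big]+\sum_t\pi'(t)\big[\varphi^*-\Psi(\pi^t)\big]
+\frac{\Delta-1}\Delta\sum_i\big[H(s_i\mid s_i')-H(s_i\mid s')\big].
\]
Every bracket is nonnegative. Write $r^2$ for the total. Lemma~\ref{lem:first} gives $R_a(\pi')\lesssim r$, and by symmetry $R_a(\pi)\lesssim r$.

For the last term we may assume that $r$ is below a small constant. Then $\pi'$ is close to some $\pi_x$ with $x\in\cX$, so $\pi'(t)\ge c$ for all $t$. By Lemma~\ref{lem:first}, each $\pi^t$ is within $O(r)$ of $\pi_{x_t}$ for some $x_t\in\cX$.

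The last brackets are conditional mutual informations. Pinsker's inequality therefore gives
\[
\big|\Pr(s_i=1\mid s'=t)-\Pr(s_i=1\mid s_i'=t_i)\big|\lesssim r .
\]
If $t$ and $t'$ agree in some coordinate, it follows that $|\rho(x_t)-\rho(x_{t'})|\lesssim r$. Hence $\|\pi^t-\pi^{t'}\|\lesssim r$. Any two strings are connected by at most two such steps. All the $\pi^t$ are thus within $O(r)$ of their average $\pi$, as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gadget}}

There are $\binom N{\rho N}$ port configurations of density $\rho$. Before conditioning on simplicity, each has a given type $\pi$ with marginals $\rho$ with probability $\binom N{N\pi}/\binom N{\rho N}^\Delta$, where the numerator is a multinomial coefficient. By Stirling's formula, the expected total weight of type $\pi$ is at most $N^{O(1)}e^{N\Psi(\pi)}$. The same count over the alphabet $\{0,1\}^2$ bounds the expected total weight of pairs of joint type $\Pi$ by $N^{O(1)}e^{N\Psi_2(\Pi)}$.

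There are polynomially many types and joint types, and simplicity has constant probability. By Markov's inequality, with probability at least $0.99$ all these bounds hold for $G$ itself, with a larger polynomial factor. Fix such a $G$. Summing over types, there is a constant $C_0$ such that the configurations of each density $\rho$ have total weight at most $N^{C_0}e^{N\varphi(\rho)}$.

For a lower bound we use Ruozzi's theorem \cite{Ruo12}: if all factors of a graphical model on binary variables are log-supermodular, then its log-partition function is at least the Bethe functional at every consistent family of local marginals. The factor $F$ is log-supermodular, since $\log F(s)$ is a convex function of $|s|$. Give every factor the marginal $\pi_{x^+}$, and write $\rho^+=\rho(x^+)$ and $\hat\rho=\rho(\hat x)$. The Bethe functional is then $N\Psi(\pi_{x^+})$. With an additional field $\theta$ on the ports, the theorem gives
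\begin{equation}\label{eq:ruozzi}
\sum_\sigma w(\sigma)e^{\theta(|\sigma|-\rho^+N)}\ge e^{N\varphi^*}.
\end{equation}

Choose $\theta$ so that $\theta N(\rho^+-\hat\rho)=(C_0+2)\log N$. Then $\theta N\sqrt\delta\asymp\log N$. Each density $\rho\le\hat\rho$ contributes at most $N^{-2}e^{N\varphi^*}$ to \eqref{eq:ruozzi}. By \eqref{eq:quartic} and the bound outside $\rho(\cX)$, a density $\rho=\rho^++r\sqrt\delta$ with $r\ge1$ contributes at most
\[
N^{C_0}\exp\big(N\varphi^*-cN\delta^2r^4+Cr\log N\big)\le N^{-2}e^{N\varphi^*}.
\]
Here we used that $\delta^2N/\log N$ is large. The densities in $(\hat\rho,\rho^++\sqrt\delta)$ therefore contribute at least $\frac12e^{N\varphi^*}$. It follows that
\[
Z^+\ge\tfrac12e^{N\varphi^*-\theta N\sqrt\delta}\ge N^{-C}e^{N\varphi^*}.
\]
The same argument with a negative field applies to $Z^-$.

Since $Z^++Z^-\le N^Ce^{N\varphi^*}$, this proves the first property. By Lemma~\ref{lem:second}, the pairs in phase $a$ with $R\ge r$ have total weight at most $N^Ce^{2N\varphi^*-cNr^2}$. Dividing by $(Z^a)^2$ proves the second. \qed

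\section{An Algorithm inside the Window}\label{sec:alg}

In this section $p$ may lie on either side of the threshold. A degree $d$ is \emph{relevant} if $2\le d\le\Delta$. When the input graph is $\Delta$-regular, only $d=\Delta$ is relevant. We write $\delta(p)$ for the maximum of $\delta_d(p)$ over the relevant degrees.

\subsection{Contraction near the Threshold}

Consider a vertex of a tree with $b=d-1$ children. A child with log-odds $u_i$ sends the message
\[
w_i=\log\frac{1+\gamma e^{u_i}}{\beta+e^{u_i}}\in[\log\gamma,-\log\beta],
\]
and the parent has log-odds $\log\lambda+\sum_iw_i$. We have $dw_i/du_i=-h(u_i)$, with $h$ as in \eqref{eq:h}, and
\[
h(u_i)=\tilde h(w_i),\qquad\text{where}\quad\tilde h(w)=\frac{1+\beta\gamma-\beta e^w-\gamma e^{-w}}{1-\beta\gamma}.
\]
A pinned child has $\tilde h(w_i)=0$. Following \cite{LLY13}, we measure log-odds in a coordinate $\Phi$ with $\Phi'=\sqrt h$. In this coordinate the gradient of the recursion has $\ell_1$ norm
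\[
\Gamma(\bw)=\sqrt{h\Big(\log\lambda+\sum_iw_i\Big)}\;\sum_i\sqrt{\tilde h(w_i)} .
\]
Both $\tilde h$ and $\log h$ have negative second derivatives. So $\log\Gamma$ is strictly concave in $(\bw,\log\lambda)$, and strongly concave in $\bw$ on bounded sets. The maximum $\Gamma_d^*$ of $\Gamma$ is attained at a bounded point $\bw^*$. (When $\gamma=0$, note that $\Gamma\to0$ if some $w_i\to-\infty$.) For bounded $\bw$ we obtain
\begin{equation}\label{eq:concave}
\Gamma(\bw)\le\Gamma_d^*\exp\big(-c\|\bw-\bw^*\|_2^2\big).
\end{equation}

\begin{lemma}\label{lem:Gamma}
On an admissible set, $\Gamma_d^*\le1+C\delta_d$ when $\delta_d\ge0$, and $\Gamma_d^*\le1-c|\delta_d|$ when $\delta_d<0$.
\end{lemma}

\begin{proof}
Let $\hat u$ be the log-odds at the fixed point and $\hat\bw$ the corresponding messages. Then
\[
\Gamma(\hat\bw)=b\,h(\hat u)=1+\delta_d,\qquad
\partial_i\log\Gamma(\hat\bw)=\tfrac12(\log h)'(\hat u)\Big(1-\frac1{1+\delta_d}\Big).
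\]
Strong concavity gives $\log\Gamma_d^*\le\log(1+\delta_d)+C\delta_d^2$. By compactness, it remains to show that $\delta_d<0$ implies $\Gamma_d^*<1$.

This is clear if $bh<1$ everywhere. Otherwise vary $\lambda$, noting that $\hat u$ is an increasing bijective function of $\log\lambda$. Let $\lambda_0$ be the value nearest to $\lambda$ with $\delta_d=0$, and let $\hat u_0$ be its fixed point. There $\log\Gamma$ and its $\bw$-gradient vanish, and its derivative in $\log\lambda$ is $\frac12(\log h)'(\hat u_0)$. Since $h<h(\hat u_0)$ between $\hat u_0$ and $\hat u$, we have $(\log h)'(\hat u_0)\log(\lambda/\lambda_0)\le0$. Strict joint concavity now gives $\log\Gamma<0$ at $\lambda$.
\end{proof}

Let $\mu$ be the Gibbs distribution under any feasible pinning. Identify an oriented edge $e=(u,v)$ with the event $\{\sigma_u=1,\sigma_v=0\}$. Let $\Sigma$ be the covariance matrix of the indicators $\mathbf 1_e$.

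\begin{lemma}\label{lem:cov}
On an admissible set, with $\delta=\delta(p)$, we have $\|\Sigma\|_{\rm op}\lesssim\sqrt n+n\delta_+$. If $\delta<0$, then also $\|\Sigma\|_{\rm op}\lesssim1/|\delta|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Gamma}, all relevant degrees have $\Gamma_d^*\le1+\kappa$, where $\kappa=C\delta$ if $\delta\ge0$ and $\kappa=c\delta\ge-1/2$ otherwise. Let $\mu^z$ be $\mu$ reweighted by $\exp(\sum_ez_e\mathbf 1_e)$, where $\|z\|_\infty\le\theta\le1$. We claim that
\begin{equation}\label{eq:response}
|\mu^z(e)-\mu(e)|\lesssim\theta^{1/3}+\sqrt{\delta_+},\qquad\text{and}\qquad
|\mu^z(e)-\mu(e)|\lesssim\theta/|\delta|\quad\text{if }\delta<0 .
\end{equation}

The probability of $e$ is a product of two conditional vertex marginals. By Weitz's theorem \cite{Wei06}, which allows the weights to vary between edges and vertices, each equals the root marginal on a tree of self-avoiding walks with some pinned vertices. The tree and the pinning are the same for $\mu$ and $\mu^z$. When $\gamma=0$, regard a vertex with a child pinned to $1$ as pinned to $0$. All unpinned vertices then have bounded log-odds in their subtrees. Every unpinned vertex other than the root is a leaf or has $d-1$ children for a relevant $d$.

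Consider such a vertex. Let $D$ be the largest discrepancy between the two systems among its unpinned children, in the coordinate $\Phi$. Integrate the gradient along the segment joining the two vectors of children. Some message moves at speed $\gtrsim D$ along this segment, so $\|\bw-\bw^*\|_2^2$ has average $\gtrsim D^2$. The reweighting itself changes each message by $O(\theta)$. By \eqref{eq:concave}, the discrepancy at the vertex is at most
\[
(1+\kappa)D-cD^3+C\theta .
\]
Decreasing $c$ if necessary, this expression is increasing on the bounded range of $D$. By induction from the leaves, all discrepancies are at most any $\omega>0$ with $c\omega^3-\kappa\omega\ge C\theta$. We can take $\omega=O(\theta^{1/3}+\sqrt{\kappa_+})$, or $\omega=O(\theta/|\kappa|)$ if $\kappa<0$. The root loses a constant factor, and \eqref{eq:response} follows.

Letting $\theta\to0$ in the second estimate shows that the absolute row sums of $\Sigma$ are $O(1/|\delta|)$. This proves the second claim.

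For the first, let $z$ have $\|z\|_\infty\le1$ and $m\ge1$ nonzero entries, and put $Y=\sum_ez_e(\mathbf 1_e-\mu(e))$. Integrating \eqref{eq:response} gives
\[
\log\E e^{\pm\theta Y}\lesssim m\theta\big(\theta^{1/3}+\sqrt{\delta_+}\big).
\]
This is $O(1)$ when $1/\theta=m^{3/4}+m\sqrt{\delta_+}$. So $Y$ has standard deviation $O(m^{3/4}+m\sqrt{\delta_+})$.

Now let $\|z\|_2=1$. The number of entries with $2^{-j-1}<|z_e|\le2^{-j}$ is $m_j\lesssim\min\{4^j,n\}$. By the triangle inequality, the standard deviation of $\sum_ez_e\mathbf 1_e$ is
\[
\lesssim\sum_{j\ge0}2^{-j}\big(m_j^{3/4}+m_j\sqrt{\delta_+}\big)\lesssim n^{1/4}+\sqrt{n\delta_+}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

Put $p(s)=(\beta e^s,\gamma e^s,\lambda)$. Let $s_0\ge0$ be the first time at which $\beta\gamma e^{2s}\ge1-1/(2\Delta)$ if $\gamma>0$, or at which $\beta e^s\ge\max\{1,2\Delta\lambda\}$ if $\gamma=0$. At $p(s_0)$, changing one neighbour changes the conditional marginal of a vertex by at most $1/(2\Delta)$. By path coupling, Glauber dynamics at $p(s_0)$ mixes in polynomial time under every feasible pinning. The triples $p(s)$ with $p\in\cP$ and $0\le s\le s_0$ lie in one admissible set.

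\begin{lemma}\label{lem:flow}
For $0\le s\le s_0$ we have $\delta_d(p(s))\le\delta_d(p)-cs$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that $h(\hat u)$ has negative derivative in $s$. If $\gamma=0$, then $h(\hat u)=r/(1+r)$, where $r(1+r)^{d-1}=\lambda(\beta e^s)^{-d}$. The claim follows.

If $\gamma>0$, put $J=-s-\frac12\log(\beta\gamma)$ and $v=u+\frac12\log(\gamma/\beta)$. Then $h$ becomes $h_J(v)=\sinh J/(\cosh J+\cosh v)$, and the fixed point equation is
\[
v+(d-1)\int_0^vh_J=\log\lambda+\frac d2\log\frac\gamma\beta .
\]
The right-hand side does not depend on $s$, and $\partial_Jh_J>0$. As $s$ increases, $J$ decreases, so $|v|$ does not decrease. Since $h_J$ decreases with $|v|$, the claim follows.
\end{proof}

Fix a feasible pinning and draw $\sigma\sim\mu$. Give each oriented edge an independent exponential clock of rate $1$. When the clock of $e$ rings, announce $e$ if the event $e$ holds. Let $\mu_s$ be the law of $\sigma$ given the announcements up to time $s$. Each edge whose endpoints disagree remains unannounced with probability $e^{-s}$. Hence $\mu_s$ is the Gibbs distribution at $p(s)$ with the endpoints of the announced edges also pinned.

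Our Markov chain generates the announcements up to time $s_0$ from its current state and then resamples from $\mu_{s_0}$. A step can be simulated in polynomial time with exponentially small error. The chain is reversible for $\mu$ and positive semidefinite. Its Dirichlet form at a function $\phi$ is $\E\Var_{\mu_{s_0}}\phi$.

At time $s$, an unannounced edge $e$ is announced at rate $\mu_s(e)$. The martingale $\E_{\mu_s}\phi$ then jumps by $\Cov_{\mu_s}(\phi,\mathbf 1_e)/\mu_s(e)$. Each $\mu_s(e)$ is either zero or at least $c$. Thus
\[
-\frac d{ds}\E\Var_{\mu_s}\phi=\E\sum_{e:\,\mu_s(e)>0}\frac{\Cov_{\mu_s}(\phi,\mathbf 1_e)^2}{\mu_s(e)}
\le C\Lambda(s)\,\E\Var_{\mu_s}\phi ,
\]
where $\Lambda(s)$ is the largest value of $\|\Sigma\|_{\rm op}$ at $p(s)$ over all feasible pinnings. The spectral gap is therefore at least $\exp(-C\int_0^{s_0}\Lambda)$.

Put $\delta=\delta(p)$ and $s_1=C(\delta_++n^{-1/2})$. Lemmas~\ref{lem:cov} and~\ref{lem:flow} give $\Lambda(s)\lesssim\sqrt n+n\delta_+$ for all $s$, and $\Lambda(s)\lesssim1/s$ for $s\ge s_1$. Consequently
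\[
\int_0^{s_0}\Lambda(s)\,ds\lesssim n\delta_+^2+\log n .
\]
Every feasible configuration has probability $e^{-O(n)}$. So the chain mixes in time $n^{O(1)}\exp(O(n\delta_+^2))$ under every feasible pinning.

Finally, $Z_G(p)=\beta^{|E|}/\mu(\mathbf 0)$ for the unpinned distribution $\mu$. The probability $\mu(\mathbf 0)$ is a product of $n$ conditional marginals, each at least $c$. Estimating each of them from ${\rm poly}(n,1/\eps)$ samples completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{CGG16} J.-Y. Cai, A. Galanis, L. A. Goldberg, H. Guo, M. Jerrum, D. \v{S}tefankovi\v{c} and E. Vigoda. \#BIS-hardness for 2-spin systems on bipartite bounded degree graphs in the tree non-uniqueness region. \emph{J. Comput. Syst. Sci.} 82(5):690--711, 2016. arXiv:1311.4451.

\bibitem{CCYZ25} X. Chen, Z. Chen, Y. Yin and X. Zhang. Rapid mixing at the uniqueness threshold. \emph{STOC}, 2025.

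\bibitem{CJMYZ26} X. Chen, Z. Ju, T. Miao, Y. Yin and X. Zhang. Edge-tilting field dynamics: rapid mixing at the uniqueness threshold and optimal mixing for Swendsen--Wang dynamics. arXiv:2604.10525, 2026.

\bibitem{CE22} Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.

\bibitem{CJ25} Z. Chen and T. Jiang. Improved mixing of critical hardcore model. \emph{APPROX/RANDOM}, 2025.

\bibitem{DGGJ04} M. Dyer, L. A. Goldberg, C. Greenhill and M. Jerrum. The relative complexity of approximate counting problems. \emph{Algorithmica} 38(3):471--500, 2004.

\bibitem{GSV15} A. Galanis, D. \v{S}tefankovi\v{c} and E. Vigoda. Inapproximability for antiferromagnetic spin systems in the tree nonuniqueness region. \emph{J. ACM} 62(6), 2015.

\bibitem{GSV16} A. Galanis, D. \v{S}tefankovi\v{c} and E. Vigoda. Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models. \emph{Combin. Probab. Comput.} 25(4), 2016.

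\bibitem{GSV26} A. Galanis, D. \v{S}tefankovi\v{c} and E. Vigoda. Critical window for approximate counting in dense Ising models. Preprint, 2026.

\bibitem{JS93} M. Jerrum and A. Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.} 22(5), 1993.

\bibitem{LLY13} L. Li, P. Lu and Y. Yin. Correlation decay up to uniqueness in spin systems. \emph{SODA}, 2013.

\bibitem{LY26} J. Liu and Y. Yin. Approximating \#BIS in $\exp(\widetilde O(n^{1/3}))$ time. arXiv:2611.06657, 2026.

\bibitem{Nar26} I. Narang. Separations between \#BIS and \#IS. arXiv:2610.38164, 2026.

\bibitem{Ruo12} N. Ruozzi. The Bethe partition function of log-supermodular graphical models. \emph{NIPS}, 2012.

\bibitem{SST14} A. Sinclair, P. Srivastava and M. Thurley. Approximation algorithms for two-state anti-ferromagnetic spin systems on bounded degree graphs. \emph{J. Stat. Phys.} 155(4), 2014.

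\bibitem{Sly10} A. Sly. Computational transition at the uniqueness threshold. \emph{FOCS}, 2010.

\bibitem{SS14} A. Sly and N. Sun. Counting in two-spin models on $d$-regular graphs. \emph{Ann. Probab.} 42(6), 2014.

\bibitem{Wei06} D. Weitz. Counting independent sets up to the tree threshold. \emph{STOC}, 2006.

\end{thebibliography}

\end{document}
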